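\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\tcQ}{\tilde{\mathcal{Q}}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\vol}{vol}

\title[A product inequality for $h^*$-polynomials]{Restriction, contraction, and a product inequality for $h^*$-polynomials}
\author{Claude}
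\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $h^*$-polynomial of the extended root polytope of a directed graph is coefficientwise at least the product of the polynomials of any subgraph and of the corresponding contraction. This contains the minor monotonicity theorem of K\'alm\'an and T\'othm\'er\'esz. We derive it from an Ehrhart-theoretic Rogers--Shephard inequality for lattice polytopes, valid under two arithmetic conditions, neither of which can be dropped. We determine the cases of equality, and show that for strongly connected digraphs the inequality also holds for the differences of consecutive coefficients, up to the middle degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $D=(V,E)$ be a finite directed graph. For an edge $e$ from $u$ to $v$, put $\x_e=\mathbf 1_v-\mathbf 1_u\in\R^V$. The \emph{extended root polytope} of $D$ is
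\[\tcQ_D=\conv(\{\mathbf 0\}\cup\{\x_e\mid e\in E\}),\]
and its $h^*$-polynomial $h^*_D$ is called the \emph{interior polynomial} of $D$. Special cases include the specialization $T(x,1)$ of the Tutte polynomial (after reversing its coefficients) and the $h^*$-polynomials of symmetric edge polytopes. Throughout the paper, inequalities between polynomials or power series are meant coefficientwise.

K\'alm\'an and T\'othm\'er\'esz \cite[Theorems 1.1 and 1.2]{KT} proved that
\begin{equation}\label{eq:KT}
h^*_{D-e}\le h^*_D\qquad\text{and}\qquad h^*_{D/e}\le h^*_D
\end{equation}
for every edge $e$. The first inequality is an instance of Stanley's monotonicity theorem \cite{Sta93}, and the second is their main result. Hence for $A\subseteq E$, each of the polynomials of the restriction $D|A=(V,A)$ and of the contraction $D/A$ is a lower bound for $h^*_D$. We prove that even their product is one.

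\begin{thm}\label{thm:main}
For every directed graph $D$ and every set $A$ of its edges,
\[h^*_{D|A}\cdot h^*_{D/A}\le h^*_D.\]
\end{thm}

The choices $A=E-e$ and $A=\{e\}$ give \eqref{eq:KT}. The theorem can also be iterated along a chain of edge sets. For example, if $D$ has a directed ear decomposition with ears of lengths $m_1,\dots,m_k$, then $h^*_D\ge\prod_i(1+x+\dots+x^{m_i-1})$.

Contraction corresponds to a projection of $\tcQ_D$, and it is pointed out in \cite{KT} that $h^*$-polynomials may grow under projections. The proof there uses unimodular dissections by spanning forests. It turns out that no such dissection is needed, even for the product inequality.

Let $\Lambda$ be a lattice of rank $d$, and let $F\subseteq P\subset\Lambda_\R$ be lattice polytopes with $\dim P=d$. After a translation we may assume that $\mathbf 0\in F$. Let $L$ be the linear span of $F$, let $\pi\colon\Lambda_\R\to\Lambda_\R/L$ be the projection, and put
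\[Q=\pi(P),\qquad\bar\Lambda=\pi(\Lambda),\qquad f=\dim F,\qquad q=\dim Q=d-f.\]
We call a facet of $Q$ \emph{outer} if it does not contain $\mathbf 0$. The union $\partial^+Q$ of the outer facets has the $h^*$-polynomial
\[h^*_{\partial^+Q}(x)=(1-x)^q\Big(1+\sum_{k\ge1}|(k\cdot\partial^+Q)\cap\bar\Lambda|\,x^k\Big).\]
We consider two conditions.
\begin{description}
\item[\rm(lift)] For all $k\ge1$, each lattice point of $k\cdot\partial^+Q$ is the image of a lattice point of $kP$.
\item[\rm(dist)] Each outer facet of $Q$ is at lattice distance $1$ from $\mathbf 0$.
\end{description}

\begin{thm}\label{thm:polytope}
If {\rm(lift)} holds, then $h^*_F\cdot h^*_{\partial^+Q}\le h^*_P$. If {\rm(dist)} holds as well, then
\begin{equation}\label{eq:product}
h^*_F\cdot h^*_Q\le h^*_P.
\end{equation}
\end{thm}

We do not assume that any of the polytopes has a unimodular triangulation or the integer decomposition property. None of the hypotheses can be removed. In fact, given (lift), condition (dist) describes exactly the polytopes $Q$ for which \eqref{eq:product} is always true.

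\begin{prop}\label{prop:sharp}
\begin{enumerate}[label=\rm(\alph*)]
\item For every lattice polytope $Q\ni\mathbf 0$ violating {\rm(dist)}, there is a pair $F\subseteq P$ with projection $Q$ that satisfies {\rm(lift)} but not \eqref{eq:product}.
\item Condition {\rm(dist)} alone does not imply \eqref{eq:product}.
\item If the kernel of $\pi$ is allowed to be larger than $L$, then \eqref{eq:product} may fail even when both conditions hold.
\end{enumerate}
\end{prop}

We also describe when equality holds. For digraphs the answer is the following, in the terminology of Section~\ref{sec:prelim}. The one-edge cases and disjoint unions were treated in \cite{KT}.

\begin{thm}\label{thm:equality}
We have $h^*_{D|A}\cdot h^*_{D/A}=h^*_D$ if and only if the following hold for each admissible layering of $D/A$, where $Z\subseteq E-A$ denotes its set of tight edges.
\begin{enumerate}[label=\rm(\roman*)]
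\item Every admissible layering of $D|A$ is equivalent, as a layering of $D|A$, to an admissible layering of $D$ for which all edges of $Z$ are tight.
\item Every elementary directed cut of $D|A$ has the form $C^*\cap A$, where $C^*$ is an elementary directed cut of $D$ disjoint from $Z$.
\end{enumerate}
\end{thm}

Call a digraph \emph{totally cyclic} if its components are strongly connected. For these graphs Theorem~\ref{thm:main} can be strengthened further.

\begin{thm}\label{thm:g}
Let $D$ be totally cyclic, let $r=\dim\tcQ_D$, and for $A\subseteq E$ write $h^*_D-h^*_{D|A}h^*_{D/A}=\sum_i\delta_ix^i$. Then
\[0=\delta_0\le\delta_1\le\dots\le\delta_{\lceil r/2\rceil}.\]
If $D|A$ is also totally cyclic, then $\delta_i=\delta_{r-i}$ for all $i$, so the difference is palindromic and unimodal.
\end{thm}

For an undirected graph $\mathcal G$, let $h^*_{\mathcal G}$ be the $h^*$-polynomial of its symmetric edge polytope, that is, the interior polynomial of the associated bidirected graph.

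\begin{coroll}\label{cor:sep}
For any non-loop edge $e$ of $\mathcal G$, the polynomial $h^*_{\mathcal G}-(1+x)h^*_{\mathcal G/e}$ has nonnegative, palindromic, and unimodal coefficients. It is zero if and only if no odd cycle contains $e$.
\end{coroll}

The vanishing for bipartite graphs is due to Ohsugi and Tsuchiya \cite{OT}. Unimodality cannot be improved to $\gamma$-nonnegativity here. Otherwise, by induction, every $h^*_{\mathcal G}$ would be $\gamma$-nonnegative, which Ferroni \cite{Fer} has shown to be false.

Several earlier results are related to Theorem~\ref{thm:polytope}. At $x=1$, inequality \eqref{eq:product} becomes the section--projection inequality of Rogers and Shephard \cite{RS} for normalized volumes. Discrete versions for the number of lattice points are given in \cite{ALY}. For $q=0$ we get Stanley's theorem for polytopes of equal dimension. When $P$ is the free sum of $F$ and $Q$, equality in \eqref{eq:product} was studied by Braun \cite{Braun} and characterized by Beck, Jayawant, and McAllister \cite{BJM}, in whose work (dist) already appears. Batyrev and Nill \cite{BN} proved $h^*_Q=h^*_P$ for the projection of a Gorenstein polytope along a special simplex. Finally, there is a formal analogy with Kalai's product inequality for toric $g$-polynomials, proved by Braden and MacPherson \cite{BM}.

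Stanley's method \cite{Sta93} compares $h$-vectors through a surjection of Cohen--Macaulay rings. It can be adapted to the case when $F$ is a unit segment, but we know of no surjection that would give \eqref{eq:product} in general. Instead, we cut $P$ into pieces in which $F$ is a face. Over the function field of $F$, the Ehrhart module of such a piece becomes that of an outer facet of $Q$. We then multiply by a general linear form that vanishes on $F$. Lifting lattice points bounds the cokernel of this map from below, and lifting lattice points in the dual module bounds its kernel from above. The two estimates together bound each coefficient of $h^*$.

The paper is organized as follows. Section~\ref{sec:prelim} collects background material. Section~\ref{sec:linear} contains the linear algebra behind the two estimates, and Section~\ref{sec:cayley} applies it to a single piece. Theorems~\ref{thm:main} and~\ref{thm:polytope} are proved in Section~\ref{sec:proof}. Section~\ref{sec:equality} deals with equality and with Proposition~\ref{prop:sharp}, and Section~\ref{sec:cyclic} with totally cyclic digraphs.

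\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and their polytopes}

Loops and multiple edges are allowed. Components, cycles, and forests refer to the underlying undirected graph. The edges of a cycle $C$ fall into two \emph{arcs} $C^+$ and $C^-$ according to their direction along $C$, and $\sum_{e\in C^+}\x_e=\sum_{e\in C^-}\x_e$. The vectors $\x_e$ generate the lattice of all integer points in their span, and the vectors of any spanning forest form a basis of this lattice. The origin is in the relative interior of $\tcQ_D$ if and only if $D$ is totally cyclic.

A cut is \emph{elementary} if it is minimal among nonempty cuts, and \emph{directed} if all its edges point toward the same shore. For $\ell\in\Z^V$, an edge $e$ is \emph{tight} if $\ell\cdot\x_e=1$. We say that $\ell$ is an \emph{admissible layering} if $\ell\cdot\x_e\le1$ for all $e$ and the tight edges include a spanning forest. Two layerings are \emph{equivalent} if their difference is constant on each component.

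\begin{prop}[\cite{KT2}, {\cite[Proposition 2.3]{KT}}]\label{prop:facets}
The facets of $\tcQ_D$ containing $\mathbf 0$ are the sets $\conv(\{\mathbf 0\}\cup\{\x_e\mid e\notin C^*\})$, where $C^*$ is an elementary directed cut. The other facets are the sets $\{\x\in\tcQ_D\mid\ell\cdot\x=1\}$, where $\ell$ is an admissible layering.
\end{prop}

\subsection{Half-open cones}

Let $\Gamma$ be a lattice of rank $n$ with a linear functional $\deg\colon\Gamma\to\Z$. A \emph{graded cone} is an $n$-dimensional cone $K\subset\Gamma_\R$ generated by finitely many lattice points of degree $1$. We call $z\in\Gamma_\Q$ \emph{generic} if it lies on no facet hyperplane of $K$, and then we put
\[K^z=\{p\mid p+\varepsilon z\in K\text{ for all small }\varepsilon>0\}.\]
If $\phi$ runs over the primitive inner facet normals of $K$, then $K^z$ is given by $\phi\ge0$ when $\phi(z)>0$, and by $\phi>0$ when $\phi(z)<0$. Let
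\[h(K^z)=h(K^z,\Gamma)=(1-x)^n\sum_{p\in K^z\cap\Gamma}x^{\deg p}.\]
If $z$ is interior to $K$, then $K^z=K$. For the cone over a lattice polytope, $h(K)$ is by definition the $h^*$-polynomial of the polytope.

Suppose that a convex cone is subdivided into full-dimensional cones $K_i$, and that $z$ is an interior point of it that is generic for each $K_i$. Then the sets $K_i^z$ partition the cone, because $p+\varepsilon z$ lies in exactly one $K_i$ for all small $\varepsilon>0$. This is the half-open decomposition of \cite{KV}.

Let $\Bbbk$ be an infinite field. We write $\Bbbk[Y]$ for the span of the monomials with exponents in $Y\subseteq\Gamma$, and we identify lattice points with monomials. The ring $R=\Bbbk[K\cap\Gamma]$ is finite over the subalgebra generated by the generators of $K$, so their span contains a system of parameters. By theorems of Hochster, Danilov, and Stanley \cite[Theorem 6.3.5]{BH}, $R$ is Cohen--Macaulay, and its canonical module $\omega_R$ is spanned by the interior lattice points of $K$. The following consequence is known, cf.\ \cite{Sta82,BG}.

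\begin{lemma}\label{lem:CM}
Let $M=\Bbbk[K^z\cap\Gamma]$ and $M'=\Bbbk[K^{-z}\cap\Gamma]$. Let $S\subseteq R$ be the polynomial ring generated by a system of parameters of degree $1$.
\begin{enumerate}[label=\rm(\alph*)]
\item $M$ is a free $S$-module, and the degrees of a homogeneous basis have the generating function $h(K^z)$. In particular $h(K^z)\ge0$.
\item $\Hom_S(M,S)\cong M'(n)$ as graded $R$-modules. That is, an element of $M'$ of degree $j$ acts as a homomorphism of degree $j-n$.
\item If a sublattice $\Gamma'\subseteq\Gamma$ contains the generators of $K$, then $h(K^z,\Gamma')\le h(K^z,\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small rational $\varepsilon>0$ we have $(K^z\cap\Gamma)+\varepsilon z=K\cap(\Gamma+\varepsilon z)$. So for a suitable integer $m$, the $R$-module $M$ is isomorphic to a direct summand of $\Bbbk[K\cap\frac1m\Gamma]$. That ring is Cohen--Macaulay and finite over $R$. Hence $M$ is a maximal Cohen--Macaulay module, which gives (a).

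We have $\Hom_S(M,S(-n))\cong\Hom_R(M,\omega_R)$. The latter is spanned by those $p\in\Gamma$ for which $p+(K^z\cap\Gamma)$ lies in the interior of $K$. The minimum of $\phi$ on $K^z\cap\Gamma$ is $0$ if $\phi(z)>0$, and $1$ otherwise. So the condition on $p$ is $p\in K^{-z}$, proving (b).

For (c), choose the parameters in the span of the generators of $K$. Then $\Bbbk[K^z\cap\Gamma']$ is a graded direct summand of the $S$-module $M$.
\end{proof}

\section{A lower bound from an endomorphism}\label{sec:linear}

Let $T=\Bbbk[\theta_0,\dots,\theta_f]$ be a polynomial ring with $\deg\theta_i=1$. Let $N$ be a graded free $T$-module of finite rank, and let $h(x)$ be the generating function of the degrees of a homogeneous basis. Write $N^*=\Hom_T(N,T)$. Let $\lambda\colon N\to N$ be a $T$-linear map of degree $1$, with transpose $\lambda^*$.

\begin{lemma}\label{lem:linear}
Suppose that the homogeneous elements $u_j\in N$ give a basis of $(N/\lambda N)\otimes_T\Frac T$, and the homogeneous elements $\psi_j\in N^*$ give a basis of $(N^*/\lambda^*N^*)\otimes_T\Frac T$. Put $c(x)=\sum_jx^{\deg u_j}$ and $\kappa(x)=\sum_jx^{-\deg\psi_j}$. Then
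\[h(x)\ge\frac{c(x)-x\kappa(x)}{1-x}.\]
\end{lemma}

\begin{proof}
After inverting one nonzero element of $T$, the two cokernels become free on the $u_j$ and the $\psi_j$, respectively. Evaluate at a nonzero point of $\Bbbk^{f+1}$ where this element does not vanish. Then $N$ becomes a vector space $U$ with an endomorphism $\lambda$. The $u_j$ give a basis of $U/\lambda U$, and the $\psi_j$ give a basis of $U^*/\lambda^*U^*=(\ker\lambda)^*$.

Let $U_i\subseteq U$ be the image of the degree $i$ part $N_i$ of $N$. As the point is nonzero, $U_i$ is spanned by the basis elements of $N$ of degree at most $i$. Thus $U_{i-1}\subseteq U_i$, and the coefficient of $x^i$ in $h$ is $\dim U_i-\dim U_{i-1}$. Since $\lambda U_{i-1}\subseteq U_i$,
\[\dim U_i-\dim U_{i-1}=\dim(U_i/\lambda U_{i-1})-\dim(U_{i-1}\cap\ker\lambda).\]
The $u_j$ of degree at most $i$ lie in $U_i$ and are independent modulo $\lambda U$. So the first term on the right is at least $|\{j\mid\deg u_j\le i\}|$.

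If $-\deg\psi_j\ge i$, then $\psi_j$ sends $N_{i-1}$ to a negative degree of $T$, so it vanishes on $U_{i-1}$. As the $\psi_j$ are coordinates on $\ker\lambda$, the second term is at most $|\{j\mid-\deg\psi_j\le i-1\}|$. These two numbers are the coefficients of $x^i$ in $c/(1-x)$ and in $x\kappa/(1-x)$.
\end{proof}

\section{Cones over Cayley polytopes}\label{sec:cayley}

Let $K$ be a graded cone in a lattice $\Gamma$ of rank $n$. Suppose that there is a second functional $\lev\colon\Gamma\to\Z$, the \emph{level}, whose set of values on the generators of $K$ is $\{0,1\}$. Consider the faces
\[K_0=K\cap\{\lev=0\}\qquad\text{and}\qquad K_1=K\cap\{\lev=\deg\}.\]
Let $\dim K_0=f+1$ and $q=n-f-1$. Let $\Gamma_0$ be the set of lattice points in the span of $K_0$, and let $\rho\colon\Gamma\to\bar\Gamma=\Gamma/\Gamma_0$ be the projection. Then $\bar K=\rho(K)$ is a $q$-dimensional graded cone, with the level as its degree. Its facets correspond to the facets of $K$ containing $K_0$.

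\begin{prop}\label{prop:cayley}
Assume that $\rho(K_1\cap\Gamma)=\bar K\cap\bar\Gamma$. Let $z$ be generic, with $\phi(z)>0$ for the inner normal $\phi$ of each facet of $K$ that does not contain $K_0$. Then
\[h(K^z)\ge h(K_0)\cdot h(\bar K^{\rho(z)}).\]
\end{prop}

\begin{proof}
Let $R$, $M$, and $M'$ be as in Lemma~\ref{lem:CM}. They are graded both by degree and by level. The level $0$ part of $R$ is $B=\Bbbk[K_0\cap\Gamma]$. The elements of positive level span a prime ideal $\pp$ with $R/\pp=B$.

\smallskip\noindent\emph{Step 1: Choosing parameters.}
Let $W\subset R$ be the span of the lattice points of degree $1$ and level $1$. Any monomial of positive level has a power divisible by such a point, so a prime ideal containing $W$ contains $\pp$. Therefore we can choose $\eta_1,\dots,\eta_{q+1}\in W$ successively so that $\eta_i$ avoids all minimal primes of $(\eta_1,\dots,\eta_{i-1})$ that do not contain $\pp$. By induction, each prime $\mathfrak q\supseteq(\eta_1,\dots,\eta_i)$ either contains $\pp$ or has $\dim R/\mathfrak q\le n-i$.

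Write $\eta=(\eta_1,\dots,\eta_q)$ and $\lambda=\eta_{q+1}$. Since $\dim R/\pp=f+1=n-q$, we get the following.
\begin{enumerate}[label=(\arabic*)]
\item $\dim R/(\eta)=f+1$, and $\pp$ is a minimal prime of $(\eta)$.
\item Each prime $\mathfrak q\ne\pp$ containing $(\eta,\lambda)$ has $\dim R/\mathfrak q\le f$.
\end{enumerate}
By (1), we can complete $\eta$ to a system of parameters of $R$ with elements $\theta_0,\dots,\theta_f$ of degree $1$. Their level $0$ parts $\theta^0_i$ form a system of parameters of $B$, because $(\eta)\subseteq\pp$. Put
\[T=\Bbbk[\theta_0,\dots,\theta_f],\quad T^0=\Bbbk[\theta^0_0,\dots,\theta^0_f],\quad N=M/\eta M,\quad N'=M'/\eta M'.\]
By Lemma~\ref{lem:CM}, $N$ is free over $T$ with degree generating function $h(K^z)$. Moreover $N^*\cong N'(n)$, and under this isomorphism $\lambda^*$ is multiplication by $\lambda$. Note that $N$ and $N'$ are still graded by level, although the $\theta_i$ need not be homogeneous with respect to it.

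\smallskip\noindent\emph{Step 2: The generic fiber.}
Let $\K=\Frac B$, and denote the localization $-\otimes_B\K$ by a bar. Adding a lattice point deep inside $K_0$ makes a vector satisfy, strictly, all facet inequalities of $K$ except those of the facets containing $K_0$. It does not affect the latter. So after choosing a splitting $\Gamma\cong\Gamma_0\oplus\bar\Gamma$, we obtain
\[\bar R=\K[\bar K\cap\bar\Gamma],\qquad\bar M=\K[\bar K^{\rho(z)}\cap\bar\Gamma],\qquad\bar M'=\K[\bar K^{-\rho(z)}\cap\bar\Gamma],\]
all graded by level. A monomial $p$ becomes a nonzero multiple of $\rho(p)$.

By (1), the irrelevant ideal $\pp\bar R$ is minimal over $\eta\bar R$, so $\eta$ is a system of parameters of $\bar R$. Apply Lemma~\ref{lem:CM} over the field $\K$. It shows that $\bar N$ is a finite-dimensional space with Hilbert series $\bar h=h(\bar K^{\rho(z)})$, and that the level $q-k$ part of $\bar N'$ is dual to the level $k$ part of $\bar N$. Let $\bar c$ and $\bar\kappa$ be the Hilbert series of the cokernel and of the kernel of $\lambda$ on $\bar N$. Then
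\begin{equation}\label{eq:fiber}
\bar c(x)-x\bar\kappa(x)=(1-x)\bar h(x),
\end{equation}
and $\bar N'/\lambda\bar N'$ has Hilbert series $x^q\bar\kappa(1/x)$.

\smallskip\noindent\emph{Step 3: From the generic fiber to $T$.}
Let $X$ be either $N/\lambda N$ or $N'/\lambda N'$. We claim that if some level-homogeneous elements of $X$ form a basis of $\bar X$ over the subfield $\Frac T^0$ of $\K$, then they form a basis of $X\otimes_T\Frac T$.

Let $X_{\ge k}$ be the $R$-submodule spanned by the elements of level at least $k$. For large $k$ we have $X_{\ge k}\otimes_B\K=0$. As $B\setminus\{0\}$ is disjoint from $\pp$, the prime $\pp$ is then not in the support of $X_{\ge k}$. By (2) this module has dimension at most $f$, so it is a torsion $T$-module.

Next, for every $k$, the quotient $X_{\ge k}/X_{\ge k+1}$ is annihilated by $\pp$. Hence $\theta_i$ acts on it as $\theta_i^0$. Since $B$ is a domain that is finite over $T^0$, we have $B\otimes_{T^0}\Frac T^0=\K$. Therefore $(X_{\ge k}/X_{\ge k+1})\otimes_T\Frac T$ is the level $k$ part of $\bar X$. Thus $X\otimes_T\Frac T$ has a finite filtration, and the given elements form bases of its successive quotients. The claim follows.

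\smallskip\noindent\emph{Step 4: Two bases.}
Choose monomial bases over $\K$ of $\bar N/\lambda\bar N$ and of $\bar N'/\lambda\bar N'$. By the assumption of the proposition, they can be lifted to points $b_j$ and $b'_j$ of $K_1\cap\Gamma$, respectively. The degree of such a point equals its level. Let $a_i$ and $a'_i$ be homogeneous $T^0$-bases of $B$ and of $\omega_B$. Their degrees have generating functions $h_0(x)$ and $x^{f+1}h_0(1/x)$, where $h_0=h(K_0)$. Each of the two families is a basis of $\K$ over $\Frac T^0$.

We check that $a_ib_j\in M$ and $a'_ib'_j\in M'$. For the facets containing $K_0$, the required inequalities depend only on the image under $\rho$, so they hold by the choice of $b_j$ and $b'_j$. For the other facets, $K^z$ requires only weak inequalities. The strict ones required by $K^{-z}$ hold because the monomials of $a'_i$ lie in the relative interior of $K_0$.

By Step 3, the elements $a_ib_j$ and $a'_ib'_j$ can serve as the $u$'s and $\psi$'s of Lemma~\ref{lem:linear}. The degrees of the first family have generating function $c=h_0\bar c$. The degrees of the second family, taken in $M'$, have generating function
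\[x^{f+1}h_0(1/x)\cdot x^q\bar\kappa(1/x)=x^nh_0(1/x)\bar\kappa(1/x).\]
As $N^*\cong N'(n)$, this means that $\kappa=h_0\bar\kappa$. Now Lemma~\ref{lem:linear} and \eqref{eq:fiber} give
\[h(K^z)\ge h_0\cdot\frac{\bar c-x\bar\kappa}{1-x}=h_0\bar h.\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:polytope}}\label{sec:proof}

For an outer facet $H$ of $Q$, let $\ell_H$ be the linear functional that equals $1$ on $H$. Let $G_H=P\cap\pi^{-1}(H)$, which is a face of $P$. If $q\ge1$, then the cones $\cone(H)$ subdivide the cone spanned by $Q$. On $\cone(H)$, the functional $\ell_H$ agrees with $\|y\|=\min\{\mu\ge0\mid y\in\mu Q\}$. Condition (dist) says that each $\ell_H$ is integral on $\bar\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
The case $q=0$ is Stanley's theorem \cite{Sta93}, so let $q\ge1$. The lower faces of $\conv((F\times\{0\})\cup(P\times\{1\}))$ project to a subdivision of $P$ into lattice polytopes. The function $\ell_H\circ\pi$ vanishes on $F$ and is at most $1$ on $P$, with equality exactly on $G_H$. Hence
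\[C_H=\conv(F\cup G_H)\]
is a cell of this subdivision. It contains $F$ and projects onto $\conv(\{\mathbf 0\}\cup H)$. So it has dimension $d$, and different facets $H$ give different cells.

Let $\Gamma=\Lambda\oplus\Z$, graded by the last coordinate. Let $K_P$, $K_F$, and $K_H$ be the cones over $P$, $F$, and $C_H$, placed in degree $1$. Choose a rational point $z$ in the interior of $K_P$ that is generic for the cones over all maximal cells. We can take it so close to a relative interior point of $K_F$ that, for every $H$, it is on the inner side of each facet of $K_H$ not containing $K_F$. Put
\[\rho(p,m)=\pi(p),\qquad\bar\Lambda_H=\{y\in\bar\Lambda\mid\ell_H(y)\in\Z\},\qquad\Gamma_H=\Gamma\cap\rho^{-1}(\bar\Lambda_H).\]
The lattice $\Gamma_H$ contains the generators of $K_H$. The half-open decomposition and parts (a) and (c) of Lemma~\ref{lem:CM} yield
\[h^*_P\ge\sum_Hh(K_H^z,\Gamma)\ge\sum_Hh(K_H^z,\Gamma_H).\]

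We apply Proposition~\ref{prop:cayley} to $K_H$ in the lattice $\Gamma_H$, with $\lev=\ell_H\circ\rho$. Here $K_0=K_F$, whose span is the kernel of $\rho$, and $h(K_0)=h^*_F$. The face $K_1$ is the cone over $G_H$, and $\bar K=\cone(H)$. A point $y\in\bar K\cap\bar\Lambda_H$ of level $k\ge1$ is a lattice point of $kH$. By (lift) it is the image of a lattice point $p\in kP$. Necessarily $p\in kG_H$, that is, $(p,k)\in K_1$. So the proposition applies, and
\[h^*_P\ge h^*_F\cdot\sum_Hh\big(\cone(H)^{\rho(z)},\bar\Lambda_H\big).\]
The point $\rho(z)$ is interior to the cone spanned by $Q$, so the sets $\cone(H)^{\rho(z)}$ partition that cone. The last sum is therefore $(1-x)^q\sum_yx^{\|y\|}$, taken over the lattice points $y$ of the cone with $\|y\|\in\Z$. This is $h^*_{\partial^+Q}$.

If (dist) holds, then $\|y\|$ is an integer for all lattice points $y$ of the cone. In that case $\sum_k|kQ\cap\bar\Lambda|x^k=(1-x)^{-1}\sum_yx^{\|y\|}$, that is, $h^*_Q=h^*_{\partial^+Q}$.
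\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P=\tcQ_D$ and $F=\tcQ_{D|A}$ in the lattice generated by the $\x_e$. Summing the coordinates over each component of $D|A$ is a linear map with kernel $L$. For $e\notin A$, it sends $\x_e$ to the vector of $e$ in $D/A$. Thus it identifies $Q$ with $\tcQ_{D/A}$, and $\bar\Lambda$ with the lattice of $D/A$.

Let $H$ be an outer facet of $Q$ and let $y\in kH$ be a lattice point. By Carath\'eodory's theorem, $y$ is a nonnegative combination of $q$ linearly independent vectors $\pi(\x_e)\in H$. They come from a spanning forest of $D/A$, so they form a basis of $\bar\Lambda$. As $\ell_H$ equals $1$ on this basis, (dist) holds. Furthermore, the coefficients of $y$ are nonnegative integers with sum $k$. The same combination of the vectors $\x_e$ is a lattice point of $kP$ over $y$, so (lift) holds too. Now apply Theorem~\ref{thm:polytope}.
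\end{proof}

\begin{remark}
We only used that each basis among the vectors $\pi(\x_e)$ is a lattice basis. Hence Theorem~\ref{thm:main} holds, with the same proof, for oriented regular matroids, where the $\x_e$ are the columns of a totally unimodular matrix.
\end{remark}

\section{The case of equality}\label{sec:equality}

\begin{prop}\label{prop:equality}
Assume {\rm(lift)} and {\rm(dist)}, and let $f,q\ge1$. Equality holds in \eqref{eq:product} if and only if for each facet $F'$ of $F$ and each outer facet $H$ of $Q$, some facet of $P$ contains $F'\cup G_H$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:polytope}, the two polynomials are equal if and only if they agree at $x=1$. This means that $d!\vol P=f!\vol F\cdot q!\vol Q$, where each lattice has covolume $1$.

Each interior point $y$ of $Q$ can be written as $\mu\pi(g)$, with $g\in G_H$ for some $H$ and $\mu=\|y\|<1$. By convexity,
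\begin{equation}\label{eq:fibers}
P\cap\pi^{-1}(y)\supseteq\mu g+(1-\mu)F.
\end{equation}
As in \cite{RS}, we integrate the volumes of the fibers, using
\begin{equation}\label{eq:beta}
\int_Q(1-\|y\|)^f\,dy=\frac{f!\,q!}{d!}\vol Q.
\end{equation}
The fiber volume is continuous in the interior of $Q$. So equality in \eqref{eq:product} is equivalent to equality in \eqref{eq:fibers} for all interior $y$ and all choices of $g$.

Suppose that this is the case. Take $g$ and $u$ in the relative interiors of $G_H$ and $F'$, respectively. Then $\pi(g)/2$ is interior to $Q$, and $(g+u)/2$ is on the relative boundary of the fiber over it. Hence $(g+u)/2$ lies on a facet of $P$. That facet contains $g$ and $u$, and so it contains $G_H$ and $F'$.

Conversely, let the affine function $\phi\ge0$ define a facet of $P$ containing $F'\cup G_H$. Since $F\cup G_H$ affinely spans $\Lambda_\R$, the function $\phi$ does not vanish identically on $F$. So its restriction to $L$ defines the facet $F'$. Any point of the fiber in \eqref{eq:fibers} has the form $\mu g+(1-\mu)u$ with $u\in L$. The value of $\phi$ there is $(1-\mu)\phi(u)$, so $\phi(u)\ge0$. As this holds for each $F'$, we have $u\in F$, and \eqref{eq:fibers} is an equality.
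\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Let $P$, $F$, and $Q$ be as in the proof of Theorem~\ref{thm:main}. If $f=0$, then $A$ consists of loops, and both the equality and the conditions are trivially true. So let $f\ge1$.

First let $q\ge1$. By Proposition~\ref{prop:facets}, the outer facets $H$ of $Q$ correspond to the admissible layerings of $D/A$, and $G_H=\conv\{\x_e\mid e\in Z\}$. A facet of $P$ containing $F'\cup G_H$ does not contain $F$, so it meets $F$ exactly in $F'$.

If $\mathbf 0\notin F'$, then $F'$ is given by an admissible layering $\ell'$ of $D|A$. A facet of $P$ meeting $F$ in $F'$ is given by an admissible layering of $D$ that agrees with $\ell'$ on $L$, that is, one equivalent to $\ell'$ on $D|A$. It contains $G_H$ if and only if the edges of $Z$ are tight.

If $\mathbf 0\in F'$, then $F'$ is given by an elementary directed cut $C'$ of $D|A$. A facet of $P$ meeting $F$ in $F'$ is given by an elementary directed cut $C^*$ of $D$ with $C^*\cap A=C'$. It contains $G_H$ if and only if $C^*\cap Z=\emptyset$. Thus (i) and (ii) restate the condition of Proposition~\ref{prop:equality}.

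If $q=0$, then $Z=\emptyset$, and by the same translation (i) and (ii) say that each facet of $F$ lies in a facet of $P$. This means that $F=P$. As the dimensions agree, it is equivalent to $h^*_F=h^*_P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Let $F=[0,2]\times\{\mathbf 0\}$, and let $P$ be the free sum $\conv(F\cup(\{0\}\times Q))$. Clearly (lift) holds. By \eqref{eq:beta}, the two sides of \eqref{eq:product} agree at $x=1$, so \eqref{eq:product} would force $h^*_P=h^*_Fh^*_Q$. By \cite[Theorem 1.4]{BJM}, this identity holds for a free sum of lattice polytopes if and only if at least one of the summands satisfies (dist). Here neither does.

(b) Let $P=\conv\{(1,1,0),(-1,-1,0),(1,-1,1),(-1,1,1)\}$, and let $F$ be the segment from $(0,0,0)$ to $(0,0,1)$. Then $Q=[-1,1]^2$ satisfies (dist). As $P$ has six lattice points and $Q$ has nine, the coefficient of $x$ is $2$ in $h^*_P$ and $6$ in $h^*_Q$.

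(c) Let $P=\conv\{(0,0),(1,0),(0,1)\}$, $F=\{\mathbf 0\}$, and $\pi(a,b)=a-b$. Then $Q=[-1,1]$ and both conditions hold, but $h^*_P=1$ and $h^*_Q=1+x$.
\end{proof}

\section{Totally cyclic digraphs}\label{sec:cyclic}

Theorem~\ref{thm:g} needs a different argument, based on regular triangulations; see \cite{DRS} for the standard facts about them used below. Let $D$ be any digraph, $r=\dim\tcQ_D$, and $w\colon E\to\R_{>0}$. Let $\Sigma_w(D)$ consist of the sets $U\subseteq E$ for which some linear functional $\ell$ satisfies
\[\ell\cdot\x_e=w(e)\ \text{ for }e\in U,\qquad\ell\cdot\x_e<w(e)\ \text{ for }e\notin U.\]
This is a regular subdivision of the vector configuration $(\x_e)_{e\in E}$. If $D$ is totally cyclic, then its members correspond to the proper faces of $\conv\{\x_e/w(e)\mid e\in E\}$.

Call a cycle \emph{balanced} if its two arcs have the same total weight. A member of $\Sigma_w(D)$ can contain only balanced cycles. If no cycle is balanced, then $\Sigma_w(D)$ is a simplicial ball or sphere of dimension $r-1$, and hence Cohen--Macaulay. Its $h$-polynomial is
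\[h(\Sigma_w(D))=\sum_Ux^{|U|}(1-x)^{r-|U|}.\]
If in addition $w$ is close enough to the constant $1$, then $\Sigma_w(D)$ triangulates $\partial^+\tcQ_D$ by forests. Coning from $\mathbf 0$ gives a unimodular triangulation of $\tcQ_D$, so that $h(\Sigma_w(D))=h^*_D$.

We will use Stanley's theorem \cite{Sta80} in the following form. Let $\Sigma$ be the boundary complex of a simplicial $r$-polytope. Its face ring $\R[\Sigma]$ has a linear system of parameters $\theta$ and a linear form $\lambda$ such that
\begin{equation}\label{eq:lefschetz}
\dim\big(\R[\Sigma]/(\theta,\lambda)\big)_i=h_i(\Sigma)-h_{i-1}(\Sigma)\qquad\text{for }i\le\lceil r/2\rceil.
\end{equation}
In particular, the palindromic polynomial $h(\Sigma)$ is unimodal.

The next lemma follows $h$-vectors through flips, in the manner of McMullen \cite{McM}. The line of weights that we use is the one of the anticanonical toric minimal model program, cf.\ \cite{GW}.

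\begin{lemma}\label{lem:flips}
Let $D$ be totally cyclic, and let the values of $w$ be linearly independent over $\Q$. Then $h^*_D-h(\Sigma_w(D))$ has nonnegative unimodal coefficients, symmetric about degree $r/2$.
\end{lemma}

\begin{proof}
Let $w_s(e)=w(e)+s$ for $s\ge0$. Scaling the weights does not change the subdivision, so $h(\Sigma_{w_s}(D))=h^*_D$ for large $s$. The subdivision can only change when a cycle becomes balanced. By the independence assumption, a cycle whose arcs have equal size is never balanced, and no two cycles are balanced at the same time.

Suppose that $C$ is balanced at $s=s_0$, and let $a=|C^-|<|C^+|=b$. Then $C^-$ is the heavier arc before $s_0$, and $C^+$ is the heavier one after it. If no member of $\Sigma_{w_{s_0}}(D)$ contains $C$, then all members are simplices and nothing changes.

Otherwise, each member containing $C$ has no other cycle, so it is an iterated pyramid over $C$. Thus $C$ is an $(a+b-2)$-dimensional face of $\conv\{\x_e/w_{s_0}(e)\mid e\in E\}$. The members containing it are the sets $C\cup U$ with $U\in\Sigma'$, where $\Sigma'$ is the boundary complex of the corresponding quotient polytope. The quotient is simplicial, of dimension $r-a-b+1$.

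For $s\ne s_0$ near $s_0$, the cell $C\cup U$ is triangulated by those of its subsets that do not contain the heavier arc. So as $s$ passes $s_0$, the faces $C^+\cup Y\cup U$ with $Y\subsetneq C^-$ are replaced by the faces $C^-\cup Y\cup U$ with $Y\subsetneq C^+$. The $h$-polynomial increases by
\[\Big(x^a\,\frac{1-x^b}{1-x}-x^b\,\frac{1-x^a}{1-x}\Big)h(\Sigma')=(x^a+\dots+x^{b-1})\,h(\Sigma').\]
A product of symmetric unimodal polynomials with nonnegative coefficients is again such. The center of this one is $\frac{a+b-1}2+\frac{r-a-b+1}2=\frac r2$. Summing over the finitely many values $s_0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Choose weights $w'$ on $A$ and $w''$ on $E-A$ that are close to $1$ and jointly linearly independent over $\Q$. The join
\[\Delta=\Sigma_{w'}(D|A)*\Sigma_{w''}(D/A)\]
is a Cohen--Macaulay complex of dimension $r-1$, and $h(\Delta)=h^*_{D|A}h^*_{D/A}$. For a small rational $\varepsilon>0$, let $w=\varepsilon w'$ on $A$ and $w=w''$ on $E-A$. Put $\Sigma=\Sigma_w(D)$.

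We claim that $\Delta\subseteq\Sigma$. Let $U'$ and $U''$ be faces of the two factors, given by functionals $\ell'$ on $L$ and $\ell''$ on the quotient by $L$. The vectors $\x_e$ with $e\in U''$ are independent modulo $L$, so we may extend $\ell'$ to vanish on them. Then $\ell=\ell''\circ\pi+\varepsilon\ell'$ satisfies $\ell\cdot\x_e=w(e)$ on $U'\cup U''$. It satisfies $\ell\cdot\x_e<w(e)$ on $A-U'$ and, if $\varepsilon$ is small, on all the remaining edges too. As there are finitely many pairs $(U',U'')$, the claim follows.

Now we argue as in \cite{Sta93}, with one more linear form. The complex $\Sigma$ is the boundary of a simplicial $r$-polytope, so there are $\theta$ and $\lambda$ satisfying \eqref{eq:lefschetz}. The ring $\R[\Delta]$ is a Cohen--Macaulay quotient of $\R[\Sigma]$ of the same dimension. Hence $\R[\Delta]/(\theta)$ has Hilbert series $h(\Delta)$, and for $i\le\lceil r/2\rceil$,
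\[h_i(\Sigma)-h_{i-1}(\Sigma)\ge\dim\big(\R[\Delta]/(\theta,\lambda)\big)_i\ge h_i(\Delta)-h_{i-1}(\Delta).\]
So the coefficients of $h(\Sigma)-h(\Delta)$ do not decrease up to degree $\lceil r/2\rceil$. By Lemma~\ref{lem:flips} the same is true for $h^*_D-h(\Sigma)$. Adding the two gives the first assertion.

Contractions of totally cyclic digraphs are totally cyclic. So if $D|A$ is totally cyclic, then $\Delta$ is a join of two spheres. Both $h(\Delta)$ and $h^*_D$ are then palindromic of degree $r$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Let $D$ be the bidirected graph of $\mathcal G$, and let $A$ consist of the two orientations of $e=uv$. Then $h^*_{D|A}=1+x$, so the first assertion is a case of Theorem~\ref{thm:g}. The graph $D|A$ has no directed cuts, and its admissible layerings are the functions with $\ell(v)-\ell(u)=\pm1$. Thus the difference is zero if and only if condition (i) of Theorem~\ref{thm:equality} holds. We view layerings of $D/A$ as functions on $V$ with $\ell(u)=\ell(v)$.

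Suppose that $e$ lies on an odd cycle $C$. Extend the path $C-e$ to a spanning forest of $\mathcal G$, and color the forest properly with $0$ and $1$. This is an admissible layering of $D/A$. Any layering of $D$ that keeps its tight edges tight has the same differences along $C-e$, so it takes equal values at $u$ and $v$. Hence (i) fails.

Suppose that $e$ lies on no odd cycle, and let $\ell$ be an admissible layering of $D/A$. A path of tight edges between $u$ and $v$ would have even length, so there is none. Let $V_1\not\ni u$ be the component of $v$ in the graph of tight edges. As $D$ is bidirected, $\ell$ takes the same value at the two ends of each edge between $V_1$ and its complement. Therefore adding $1$ or $-1$ to $\ell$ on $V_1$ gives two admissible layerings of $D$, with $\ell(v)-\ell(u)=\pm1$, in which the tight edges stay tight. Hence (i) holds.
\end{proof}

\end{document}
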